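\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{id}
\newcommand{\tRic}{\mathring{\Ric}}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Sharp stability for almost Einstein hypersurfaces]{Sharp stability for almost Einstein hypersurfaces without a priori bounds}
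\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and $p>n/2$. We prove that a closed, connected, immersed hypersurface of $\R^{n+1}$, with the volume of the unit sphere and with traceless Ricci tensor small in $L^p$, is close to a round sphere: in $W^{2,p}$ as a metric, and in $W^{1,p}$ as an immersion. The estimate is linear and its constant depends only on $n$ and $p$. We assume no convexity and no bound on the curvature or the diameter. The result fails for $p<n/2$, and the second fundamental form is not controlled in $L^p$, even for convex hypersurfaces. Under an $L^s$ bound on the second fundamental form we find the optimal rate in $W^{2,q}$ for every $p>1$. This disproves a conjecture of De Rosa and Gioffr\`e.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge3$. By a \emph{hypersurface} we mean a smooth immersion $X\colon\Sigma\to\R^{n+1}$ of a closed, connected $n$-manifold, with its induced metric $g$. By classical work of Thomas \cite{Thomas} and Fialkow \cite{Fialkow}, the traceless Ricci tensor
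\[
\tRic=\Ric-\frac1nRg
\]
vanishes identically only for round spheres. We study what happens when $\tRic$ is small in $L^p$.

The known quantitative answers assume some control of the extrinsic geometry. After the work of Roth \cite{Roth} on $L^\infty$ pinching, Roth and Scheuer \cite{RS} proved Hausdorff closeness to a sphere, at a H\"older rate, assuming $R\ge0$ and an integral bound on the mean curvature. Gioffr\`e \cite{Gio} obtained a linear $W^{2,p}$ estimate for convex hypersurfaces, with constants depending on the diameter and on the supremum of the second fundamental form $A$. De Rosa and Gioffr\`e \cite{DG} proved the same estimate under a positive lower bound on $A$. They also replaced convexity by a bound on $\norm{A}_{L^p}$, $p>n$, and obtained a $W^{2,q}$ estimate, $n<q<p$, with rate $\norm{\tRic}_{L^p}^{\min\{1,\,p/q-1\}}$. They conjectured that this exponent is not optimal. Integral pinching without bounds on $A$ was studied by Shiohama and Xu \cite{SX} and by Vlachos \cite{Vlachos}, whose conclusions are topological.

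Our main theorem needs no such control. In the statements we use these symbols:
\begin{center}
\begin{tabular}{ll}
$\Sn$, $\sigma$ & the unit sphere of $\R^{n+1}$ and its metric,\\
$\id$ & the inclusion of $\Sn$ in $\R^{n+1}$,\\
$\Vol$ & Riemannian volume.
\end{tabular}
\end{center}
We call $\Sigma$ \emph{normalized} if $\Vol(\Sigma)=\Vol(\Sn)$, and \emph{convex} if it is the boundary of a convex body.

\begin{teo}\label{MainThm}
Let $p\in(n/2,\infty)$. There are $\delta,C>0$, depending only on $n$ and $p$, such that every normalized hypersurface with $\norm{\tRic}_{L^p(\Sigma)}\le\delta$ admits a smooth diffeomorphism $\psi\colon\Sn\to\Sigma$, a vector $c\in\R^{n+1}$ and a unit normal for which
\begin{multline}\label{MainEq}
\norm{\psi^*g-\sigma}_{W^{2,p}(\Sn)}+\norm{X\circ\psi-\id-c}_{W^{1,p}(\Sn)}\\
+\norm{\min\{\abs{A-g},1\}}_{L^p(\Sigma)}\le C\norm{\tRic}_{L^p(\Sigma)}.
\end{multline}
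\end{teo}

The metric is estimated with one derivative more than in \cite[Corollary 1.2]{Gio}. In particular $\norm{R-n(n-1)}_{L^p}\le C\norm{\tRic}_{L^p}$, an almost-Schur inequality in the spirit of De Lellis and Topping \cite{DLT} with no sign condition on the curvature.

Either of two extra assumptions gives all exponents $p>1$, together with second derivatives of the immersion.

\begin{teo}\label{SecondThm}
Let $p\in(1,\infty)$, let $\Sigma$ be a normalized hypersurface with barycenter $c$, and assume $\eps:=\norm{\tRic}_{L^p(\Sigma)}\le\delta$. In each of the following cases $\Sigma$ is an embedded radial graph about $c$, and its radial parametrization $\psi$ satisfies the stated estimate.
\begin{itemize}
\item[(i)] Let $s\in(n,\infty]$, $1<q\le p$, $q<s$, and assume $\norm{A}_{L^s(\Sigma)}\le\Lambda$. With $\delta$ and $C$ depending only on $n,p,q,s,\Lambda$,
\[
\norm{\psi-\id-c}_{W^{2,q}(\Sn)}\le C\eps^{\alpha},\qquad \alpha=\min\Bigl\{1,\frac pq-\frac ps\Bigr\}.
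\]
\item[(ii)] Assume that $\Sigma$ is convex. With $\delta$ and $C$ depending only on $n,p$,
\[
\norm{\psi-\id-c}_{W^{2,1}(\Sn)}+\norm{\Ric-(n-1)g}_{L^p}+\norm{\min\{\abs{A-g},1\}}_{L^p}\le C\eps.
\]
\end{itemize}
\end{teo}

The case $s=\infty$, $q=p$ is the main theorem of \cite{Gio} with the convexity and the diameter bound removed.

\begin{cor}
Let $p\in(1,\infty)$. If $\Sigma$ is normalized, $\abs{A}\le\Lambda$ and $\norm{\tRic}_{L^p}\le\delta(n,p,\Lambda)$, then $\norm{\psi-\id-c}_{W^{2,p}}\le C(n,p,\Lambda)\norm{\tRic}_{L^p}$.
\end{cor}

These statements are sharp in the following sense. Call a parametrization $\psi\colon\Sn\to\Sigma$ \emph{regular} if $\frac12\sigma\le\psi^*g\le2\sigma$. The parametrizations above are regular, and so is every $\psi$ with $\psi-\id-c$ small in $W^{2,q}$, $q>n$.

\begin{teo}\label{SharpThm}
Let $p\in(1,\infty)$. Each of the following occurs along some sequence of embedded, normalized hypersurfaces with $0<\eps=\norm{\tRic}_{L^p}\to0$.
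\begin{itemize}
\item[(i)] For $p<n/2$: the hypersurfaces converge to two tangent spheres, and $\norm{\min\{\abs{A-g},1\}}_{L^p}$ stays away from $0$.
\item[(ii)] The hypersurfaces are convex and $\norm{A}_{L^p}\to\infty$.
\item[(iii)] $\norm{A}_{L^1}\to\infty$.
\item[(iv)] For $q,s,\alpha$ as in Theorem \ref{SecondThm}(i): $\norm{A}_{L^s}$ is bounded, and $\norm{\psi-\id-c}_{W^{2,q}}\ge C^{-1}\eps^\alpha$ for every regular $\psi$ and every $c$.
\end{itemize}
\end{teo}

By (ii), the dependence on $\norm{A}_\infty$ in \cite{Gio} cannot be removed, and by (ii) and (iii) the truncation in \eqref{MainEq} is necessary. Part (iv) with $s=p$ disproves the conjecture of \cite{DG}. One case is left open: we do not know whether Theorem \ref{MainThm} holds at the scale-invariant exponent $p=n/2$.

The proof is divided into five propositions. The main difficulty is that, a priori, $\Sigma$ may collapse and its scalar curvature may be large or negative. The first proposition shows that on the collapsed part of a hypersurface the whole curvature is controlled by $\tRic$. The second deduces qualitative closeness to the round metric. The third and fourth give the linear estimates for the metric and for the immersion, and the fifth treats radial graphs.

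Several ideas are borrowed. The scheme of compactness followed by linearization, and the use of the Bianchi identity as an elliptic equation, come from \cite{Perez,Gio,DG}. Counting critical points of height functions goes back to Chern and Lashof \cite{CL} and is the method of \cite{SX,Vlachos}. Dong and Song \cite{DS} also combine Theorems \ref{PW} and \ref{Yang} below to propagate a volume lower bound, in a different problem.

\subsection*{Notations and preliminary theorems}
We also write:
\begin{center}
\begin{tabular}{ll}
$\nu$ & a unit normal, in general only locally defined,\\
$\kappa_j$, $S_k$ & principal curvatures and their elementary symmetric functions,\\
$H$, $K$ & $S_1$ and $S_n$,\\
$\mathring A$, $\overline u$ & traceless part of $A$, average of a function $u$,\\
$B_r(x)$, $V(x,r)$ & intrinsic geodesic ball and its volume,\\
$\omega_n$ & volume of the unit ball of $\R^n$.
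\end{tabular}
\end{center}

\subsubsection*{Geometric quantities}
Our sign convention is $\nabla^2X=-A\nu$, so that $A=g$ on $\Sn$ for the outer normal. The Gauss equation says that the curvature operator is $\Lambda^2A$; hence $\Ric=HA-A^2$. The Einstein tensor
\[
G=\tfrac12Rg-\Ric=\tfrac{n-2}{2n}Rg-\tRic=S_2g-HA+A^2
\]
is divergence free, and $\langle G,A\rangle=3S_3$. This gives (see \cite{Reilly})
\begin{align}
\tfrac{n-2}{2n}\nabla R&=\divv\tRic,\label{Bianchi}\\
\divv(G\nabla X)&=-3S_3\,\nu.\label{Reilly}
\end{align}
Both $G$ and $S_3$ are controlled by the intrinsic curvature, even where $A$ is not. We need the rigidity theorem in its local form \cite{Fialkow,Ryan}.

\begin{teo}\label{Fialkow}
Let $X$ be a smooth isometric immersion into $\R^{n+1}$ of a connected, possibly incomplete $n$-manifold with $\Ric=\lambda g$, $\lambda\neq0$. Then $\lambda>0$ and the image of $X$ lies in a round sphere of radius $\sqrt{(n-1)/\lambda}$.
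\end{teo}

\subsubsection*{Ne\v{c}as' inequality}
If $\Omega$ is a Euclidean ball or $\Sn$, and $1<p<\infty$, then \cite{Necas}
\begin{equation}\label{Necas}
\norm{u-\overline u}_{L^p(\Omega)}\le C(\Omega,p)\norm{\nabla u}_{W^{-1,p}(\Omega)}.
\end{equation}

\subsubsection*{Volume comparison and harmonic coordinates}
Here $p>n/2$ and manifolds are closed. The first result is due to Petersen and Wei \cite{PW}; this local form is in \cite[Theorem 2.1]{DWZ}.

\begin{teo}\label{PW}
For $0<r<t$,
\[
\Bigl(\frac{V(x,t)}{t^n}\Bigr)^{\frac1{2p}}\le\Bigl(\frac{V(x,r)}{r^n}\Bigr)^{\frac1{2p}}+C(n,p)\Bigl(t^{2p-n}\int_{B_t(x)}\abs{\Ric}^p\Bigr)^{\frac1{2p}}.
\]
\end{teo}

The \emph{harmonic radius} $r_H(x)$ is the supremum of the $r$ such that $B_r(x)$ has a harmonic chart in which the eigenvalues of $(g_{ij})$ lie in $[\frac12,2]$ and $r^{1-n/p}\norm{\partial g}_{L^p}+r^{2-n/p}\norm{\partial^2g}_{L^p}\le1$. The next theorem is due to Yang \cite{Yang}; we quote it as in \cite[Section 2.1]{DS}.

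\begin{teo}\label{Yang}
For every $v>0$ there are $\eps_1,r_1>0$, depending on $n,p,v$, such that $V(x,1)\ge v$ and $\int_{B_1(x)}\abs{\Riem}^p\le\eps_1$ imply $r_H(x)\ge r_1$.
\end{teo}

We also use the compactness theorem for the harmonic radius \cite{Anderson,HH,Petersen}.

\begin{teo}\label{Cpt}
Let $(M_k,g_k,x_k)$ be pointed manifolds, $L\in(0,\infty]$, $r_0>0$ and $\lambda_k\to\lambda$. Suppose that for each $r<L$ we have $r_H\ge r_0$ on $B_r(x_k)$ for large $k$, and $\norm{\Ric-\lambda_kg_k}_{L^p(B_r(x_k))}\to0$. Then a subsequence converges to a smooth pointed manifold $(N,g,x)$ with $\Ric=\lambda g$, in the following sense. We have $N=B_L(x)$, and the balls $B_r(x)$, $r<L$, are relatively compact. There are smooth pointed embeddings $\varphi_k$ into $M_k$, defined on an exhaustion of $N$, with $\varphi_k^*g_k\to g$ in $W^{2,p}_{\rm loc}$. If $r<t<L$, then $B_r(x_k)\subset\varphi_k(B_t(x))$ for large $k$.
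\end{teo}

The bound on $r_H$ gives weak convergence. Strong convergence and the smoothness of $g$ come from interior $L^p$ estimates for the equation $g^{ab}\partial_{ab}g_{ij}+Q_{ij}(g,\partial g)=-2\Ric_{ij}$.

\subsubsection*{Radial graphs}
For $\psi(x)=e^{f(x)}x$ and $W=\sqrt{1+\abs{\nabla f}^2}$, with derivatives taken on $\Sn$, one has (see \cite{Gio})
\begin{equation}\label{RadialEq}
g=e^{2f}(\sigma+df\otimes df),\qquad A=\frac{e^{-f}}Wg-\frac{e^f}W\nabla^2f,\qquad dV_g=e^{nf}W\,dV_\sigma.
\end{equation}

\section{Proof of the main theorems}

We begin with some pointwise facts, proved in the last section. For $\lambda\ne0$ let $Z_\lambda$ be the set of symmetric $n\times n$ matrices with $(\tr A)A-A^2=\lambda I$. All of them are invertible.

\begin{lemma}\label{Alg}
There are $c_1,C>0$, depending only on $n$, such that the following hold.
\begin{itemize}
\item[(a)] $\abs{\Riem}\le C\abs{\Ric}$, and $\abs{S_k}\le C\abs{\Ric}^{k/2}$ for $2\le k\le n$.
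\item[(b)] If $\theta:=\abs{\Ric-(n-1)g}\le c_1$, then $\abs{A\mp g}\le C\theta\le\frac12$ for one choice of the sign.
\item[(c)] If $A\ge0$, then $R\le n(n-1)\bigl(K^{2/n}+3\abs{\tRic}\bigr)$.
\item[(d)] $Z_\lambda$ is compact. Near each point of $\Lambda^2Z_\lambda$ there is a smooth map $\Psi$ into the invertible matrices such that $A=\pm\Psi(\Lambda^2A)$ whenever $A\in Z_\lambda$ and $\Lambda^2A$ is in the domain of $\Psi$.
\end{itemize}
\end{lemma}

In the next four propositions $p>n/2$, and unless otherwise stated constants depend only on $n$ and $p$.

\begin{prop}\label{Collapse}
There are $\eps_0,C>0$ with the following property. Let $\Sigma$ be a hypersurface with $\int_{B_{10}(x)}\abs{\Riem}^p\le\eps_0$ for all $x$, and let
\[
\Co=\bigl\{x\in\Sigma: V(x,r)<\tfrac12\omega_nr^n\text{ for some }r\le1\bigr\}.
\]
Then $\int_\Co\abs{\Riem}^p\le C\int_\Sigma\abs{\tRic}^p$.
\end{prop}

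\begin{prop}\label{Qual}
For every $\eta>0$ there is $\delta=\delta(n,p,\eta)>0$ such that every normalized hypersurface with $\norm{\tRic}_{L^p}\le\delta$ admits a diffeomorphism $\psi\colon\Sn\to\Sigma$ with $\norm{\psi^*g-\sigma}_{W^{2,p}}\le\eta$.
\end{prop}

\begin{prop}\label{Metric}
There are $\eta,C>0$ such that the following holds. If $g$ is a smooth metric on $\Sn$ with the volume of $\sigma$, $\norm{g-\sigma}_{W^{2,p}}\le\eta$ and $\tRic\not\equiv0$, then $\norm{\psi^*g-\sigma}_{W^{2,p}}\le C\norm{\tRic}_{L^p}$ for some smooth diffeomorphism $\psi$.
\end{prop}

\begin{prop}\label{Immersion}
There are $\eta,C>0$ such that the following holds. If $Y\colon\Sn\to\R^{n+1}$ is a smooth immersion whose metric satisfies $\tau:=\norm{g-\sigma}_{W^{2,p}}\le\eta$, then for some $Q\in O(n+1)$, some $c$ and some unit normal,
\[
\norm{Y\circ Q-\id-c}_{W^{1,p}}+\norm{\min\{\abs{A-g},1\}}_{L^p}\le C\tau.
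\]
\end{prop}

Part (b) of the last proposition is essentially the estimate for nearly umbilical hypersurfaces in \cite{GioUmb}. We include a short proof.

\begin{prop}\label{Radial}
Let $1<p<\infty$ and $1\le q<\infty$. There are $\eta,C>0$, depending on $n,p,q$, such that the following holds. If $\Sigma$ is normalized, has barycenter $0$, and is parametrized by $\psi=e^fx$ with $\norm{f}_{C^1}\le\eta$, then
\begin{itemize}
\item[(a)] $\norm{R-\overline R}_{L^p}\le C\norm{\tRic}_{L^p}$;
\item[(b)] $\norm{\psi-\id}_{W^{2,q}}\le C\norm{A-g}_{L^q}$, and for $q>1$ also $\norm{\psi-\id}_{W^{2,q}}\le C\norm{\mathring A}_{L^q}$.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{MainThm}]
If $\tRic\equiv0$, then $\Sigma$ is a unit sphere. Otherwise Propositions \ref{Qual} and \ref{Metric} give $\psi$ with $\norm{\psi^*g-\sigma}_{W^{2,p}}\le C\norm{\tRic}_{L^p}$. Apply Proposition \ref{Immersion} to $X\circ\psi$, and replace $\psi$ by $\psi\circ Q$.
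\end{proof}

\begin{proof}[Proof of Theorem \ref{SecondThm}]
(i) Fix $p_1\in(n/2,s/2)$. Since $\abs{\tRic}\le C\abs{A}^2$ is bounded in $L^{s/2}$, H\"older's inequality shows that $\norm{\tRic}_{L^{p_1}}\to0$ as $\eps\to0$. Theorem \ref{MainThm}, with exponent $p_1$, gives a parametrization $Y$ of a translate of $\Sigma$ with $g\to\sigma$ in $W^{2,p_1}$ and $Y\to\id$ in $W^{1,p_1}$. The difference $\Gamma$ of the two Levi-Civita connections is bounded in $W^{1,p_1}\subset L^{2p_1}$, and
\[
\nabla^2_\sigma Y=-A\nu+\Gamma*\nabla Y.
\]
So $Y$ is bounded in $W^{2,2p_1}$, and $Y\to\id$ in $C^1$ because $2p_1>n$. For small $\delta$, then, $\Sigma-c$ satisfies the assumptions of Proposition \ref{Radial}, and $\lambda:=\overline R/n$ is close to $n-1$.

By Proposition \ref{Radial}(a), $\norm{\Ric-\lambda g}_{L^p}\le C\eps$. By Lemma \ref{Alg}(b), after scaling, $\abs{\mathring A}\le C\abs{\Ric-\lambda g}$ outside a set of volume at most $C\eps^p$. Using H\"older's inequality on that set, we get
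\[
\norm{\mathring A}_{L^q}\le C\eps+C\Lambda\,\eps^{p/q-p/s}.
\]
Proposition \ref{Radial}(b) concludes.

(ii) For $0\le j\le n$ let $v_j=\binom nj^{-1}\fint_\Sigma S_{n-j}$. These are the intrinsic volumes of the convex body bounded by $\Sigma$, divided by those of the unit ball, and $v_0=v_n=1$. Lemma \ref{Alg}(c) and Jensen's inequality give $v_{n-2}\le1+C\eps$. By the Alexandrov--Fenchel inequalities \cite{Schneider}, $j\mapsto\log v_j$ is concave. Since $0<n-2<n$, it follows that
\begin{equation}\label{AF}
1\le v_j\le1+C\eps\qquad\text{for }0\le j\le n.
\end{equation}
If $h$ is the support function, then
\[
\fint_{\Sn}\Bigl(\tfrac1n\abs{\nabla h}^2-(h-\overline h)^2\Bigr)=v_1^2-v_2\le C\eps,\qquad\overline h=v_1.
\]
Expanding in spherical harmonics, we see that after a translation $h\to1$ in $L^2$ as $\eps\to0$. By Blaschke's selection theorem the bodies converge to the unit ball, and by convexity their radial functions converge in $C^1$. So Proposition \ref{Radial} applies to $\Sigma-c$.

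Part (a) of that proposition and \eqref{AF} for $j=n-2$ give $\norm{\Ric-(n-1)g}_{L^p}\le C\eps$. Since $A\ge0$, Lemma \ref{Alg}(b) then gives $\norm{\min\{\abs{A-g},1\}}_{L^p}\le C\eps$. Again because $A\ge0$,
\[
\abs{A-g}\le H-n+2\sum_j(1-\kappa_j)_+\le H-n+2n\min\{\abs{A-g},1\}.
\]
Integrating and using \eqref{AF} for $j=n-1$, we obtain $\norm{A-g}_{L^1}\le C\eps$. Now apply Proposition \ref{Radial}(b) with $q=1$.
\end{proof}

\section{Proof of the propositions}

\subsection{Proof of Proposition \ref{Collapse}}
The idea is that a ball on which the scalar curvature dominates $\tRic$ cannot be rolled up in $\R^{n+1}$, and so has almost Euclidean volume. We first record the intrinsic regularity of non-collapsed balls.

\begin{lemma}\label{Regular}
There are $\eps_0,c_0,C>0$ such that, if $r^{2p-n}\int_{B_{10r}(x)}\abs{\Riem}^p\le\eps_0$, then $V(x,10r)\le Cr^n$. If also $V(x,r)\ge\frac12\omega_nr^n$, then:
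\begin{itemize}
\item[(a)] every $y\in B_{3r}(x)$ has $r_H(y)\ge c_0r$, and $V(y,t)\ge\frac12\omega_nt^n$ for $t\le c_0r$;
\item[(b)] $\norm{\Ric-\lambda g}_{L^p(B_{2r}(x))}\le C\norm{\tRic}_{L^p(B_{3r}(x))}$ for some $\lambda\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Scale to $r=1$. The upper volume bound is Theorem \ref{PW} with the smaller radius tending to $0$. If $y\in B_3(x)$, then $B_1(x)\subset B_4(y)\subset B_{10}(x)$. For small $\eps_0$, Theorem \ref{PW} bounds $V(y,1)$ from below, and Theorem \ref{Yang} bounds $r_H(y)$ from below. In the harmonic chart the metric is uniformly H\"older continuous, so small balls about $y$ have almost Euclidean volume. This proves (a).

In such a chart \eqref{Bianchi} reads
\[
\tfrac{n-2}{2n}\,\partial_jR=\partial_i\tRic{}^i_j+(\Gamma*\tRic)_j,
\]
where the Christoffel symbols $\Gamma$ are bounded in $W^{1,p}\subset L^n$. Define $m$ by $\frac1m=\frac1n+\frac1p$. Then $m>1$, so $L^m\subset W^{-1,p}$. By \eqref{Necas}, on a coordinate ball of fixed size about $y$, the function $R$ differs from a constant by at most $C\norm{\tRic}_{L^p}$ in $L^p$.

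Take a maximal $t$-separated set $\{y_j\}$ in $B_2(x)$, with $t$ so small that the coordinate ball about $y_j$ contains $B_{3t}(y_j)$ and can be taken inside $B_3(x)$. The volume bounds limit the number of points. If $B_t(y_i)$ meets $B_t(y_j)$, both coordinate balls contain $B_t(y_i)$, so the two constants differ by at most $C\norm{\tRic}_{L^p(B_3(x))}$. Since $B_2(x)$ is connected, (b) follows.
\end{proof}

The next lemma gives strong compactness of immersions with no bound on their second fundamental forms. It is important that $\lambda=0$ is allowed.

\begin{lemma}\label{Strong}
Let $(N,g)$ be a smooth connected manifold with $\Ric=\lambda g$. Let $X_k$ be smooth immersions into $\R^{n+1}$, defined on an exhaustion of $N$, whose metrics $g_k$ converge locally uniformly to $g$. Suppose that $0\ne\lambda_k\to\lambda$ and
\[
\lambda_k^{-1}\Ric_{g_k}-g_k\to0\quad\text{in }L^{3/2}_{\rm loc}.
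\]
Then, after translations, a subsequence converges in $W^{1,q}_{\rm loc}$, for all $q<\infty$, to a smooth isometric immersion $X$. Its image lies in a hyperplane if $\lambda=0$, and in a round sphere otherwise.
\end{lemma}

\begin{proof}
The $X_k$ are locally uniformly Lipschitz. So we may assume that $X_k\to X$ locally uniformly and $\nabla X_k\rightharpoonup\nabla X$ weakly$^*$. Divide \eqref{Reilly} by $\frac{n-2}2\lambda_k$. By Lemma \ref{Alg}(a) we obtain
\[
\Delta_gX_k=\divv_gF_k+h_k,\qquad F_k\to0\text{ in }L^1_{\rm loc},\qquad\abs{h_k}\le C\abs{\lambda_k}^{1/2}\abs{\lambda_k^{-1}\Ric_{g_k}}^{3/2}.
\]
The bound on $h_k$ converges in $L^1_{\rm loc}$ to a constant multiple of $\abs{\lambda}^{1/2}$. Test the equation with $\zeta(X_k-X)$, where $\zeta$ is a cutoff. This function tends to $0$ uniformly and has bounded gradient, so
\[
\int\zeta\,\langle\nabla X_k,\nabla X_k-\nabla X\rangle\to0.
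\]
Hence $\nabla X_k\to\nabla X$ in $L^2_{\rm loc}$, and so in every $L^q_{\rm loc}$. The limit is isometric almost everywhere and satisfies $\abs{\Delta_gX}\le C\abs{\lambda}^{1/2}$.

If $\lambda=0$, then $X$ is harmonic, hence smooth and minimal, and $\abs{A}^2=H^2-R=0$.

Let $\lambda\neq0$. Then $X\in W^{2,q}_{\rm loc}$ for all $q<\infty$, so $X$ is a $C^1$ immersion with $A\in L^q_{\rm loc}$. By mollification it satisfies the Gauss equation almost everywhere, and the Codazzi equation $\divv(Hg-A)=0$ in distributions. In a local orthonormal frame, $A\in Z_\lambda$ almost everywhere, and $\Lambda^2A$ is the smooth curvature operator of $g$. By Lemma \ref{Alg}(d), locally $A=\xi A_0$, where $A_0$ is smooth and invertible and $\xi$ is measurable with values $\pm1$. Since $Hg-A=\lambda A^{-1}$, the Codazzi equation becomes
\[
A_0^{-1}\nabla\xi=-\xi\divv A_0^{-1}.
\]
So $\xi$ is locally Lipschitz, hence locally constant. Then $A$ is smooth, $X$ is smooth because $\nabla^2X=-A\nu$, and Theorem \ref{Fialkow} applies.
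\end{proof}

\begin{lemma}\label{Improve}
Let $\eps_0$ be small enough. Let $(\Sigma_k,x_k)$ be pointed hypersurfaces with $\int_{B_{10}(x_k)}\abs{\Riem}^p\le\eps_0$ and $V(x_k,1)\ge\frac12\omega_n$. Suppose that
\[
m_k:=\norm{\Riem}_{L^p(B_1(x_k))}>0,\qquad\norm{\tRic}_{L^p(B_3(x_k))}=o(m_k).
\]
Then $\liminf_kV(y_k,1)\ge\frac34\omega_n$ for any points $y_k\in B_{1/2}(x_k)$.
\end{lemma}

\begin{proof}
Lemma \ref{Regular}(b) gives $\lambda_k$ with $\norm{\Ric-\lambda_kg}_{L^p(B_2(x_k))}=o(m_k)$. By Lemma \ref{Alg}(a) and the volume bounds, for large $k$
\[
C^{-1}m_k\le\abs{\lambda_k}\le Cm_k\le C\eps_0^{1/p},
\]
with $C$ independent of $\eps_0$. So Theorem \ref{Cpt}, with $L=2$, and Lemma \ref{Strong} apply along a subsequence of any given subsequence. They give a local isometry $X$ from the limit $N$ to a hyperplane or to a sphere of curvature at most $C\eps_0^{1/p}$. We fix $\eps_0$ so small that unit balls in these model spaces have volume at least $\frac34\omega_n$.

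Let $y\in N$ be a limit of the points $\varphi_k^{-1}(y_k)$. The closed unit ball about $y$ is compact in $N$, so geodesics of length less than $1$ starting at $X(y)$ lift to $N$. Hence $X(B_1(y))$ contains a unit ball of the model, and $V(y,1)\ge\frac34\omega_n$. Locally uniform convergence of the metrics gives $\liminf V(y_k,1)\ge V(y,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Collapse}]
Fix $\eps_0$ as in the lemmas above. For $x\in\Sigma$ set
\[
r(x)=\sup\bigl\{r\le1:V(x,t)\ge\tfrac12\omega_nt^n\text{ for all }t\le r\bigr\}>0.
\]
Since $p>n/2$ and $r(x)\le1$, Lemma \ref{Regular} applies at $x$ with radius $r(x)$. If $x\in\Co$, then $V(x,r(x))=\frac12\omega_nr(x)^n$, and we claim that
\begin{equation}\label{Local}
\int_{B_{r(x)}(x)}\abs{\Riem}^p\le C\int_{B_{3r(x)}(x)}\abs{\tRic}^p.
\end{equation}
Indeed, a sequence of counterexamples, rescaled so that $r(x)=1$, would contradict Lemma \ref{Improve} with $y_k=x_k$.

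By Vitali's lemma there are points $x_j\in\Co$, with $r_j=r(x_j)$, such that the balls $B_{r_j/5}(x_j)$ are disjoint and the balls $B_{r_j}(x_j)$ cover $\Co$. It remains to bound the overlap of the balls $B_{3r_j}(x_j)$.

Fix $z$, and consider the indices $j$ with $z\in B_{3r_j}(x_j)$. Lemma \ref{Regular}(a) gives $r(z)\ge c_0r_j$. If $r(z)\ge r_j$, then $x_j\in B_{3r(z)}(z)$, and the same lemma gives $r_j\ge c_0r(z)$. So all these $r_j$ are comparable to $r(z)$. Choose one of the indices, $i$, with $r_i\ge\frac23\sup_jr_j$. The disjoint balls $B_{r_j/5}(x_j)$ have volume at least $C^{-1}r_i^n$. They lie in $B_{10r_i}(x_i)$, whose volume is at most $Cr_i^n$, so their number is bounded. Summing \eqref{Local} proves the proposition.
\end{proof}

\subsection{Proof of Proposition \ref{Qual}}
Let $\Sigma_k$ be normalized hypersurfaces with $\norm{\tRic}_{L^p}\to0$. We must show that a subsequence converges to $(\Sn,\sigma)$ in $W^{2,p}$.

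\emph{Step 1: the curvature scale.} Every direction is normal to $\Sigma_k$ somewhere, so $\int\abs{K}\ge\frac12\Vol(\Sn)$. As $\abs{K}\le C\abs{\Riem}^{n/2}$, H\"older's inequality gives
\begin{equation}\label{Lower}
\int_{\Sigma_k}\abs{\Riem}^p\ge C^{-1}.
\end{equation}
Define $\rho_k>0$ by
\[
\max_{x}\ \rho_k^{2p-n}\int_{B_{10\rho_k}(x)}\abs{\Riem}^p=\eps_0,
\]
and let $z_k$ attain the maximum. Define $\rho_*$ by $\omega_n\rho_*^n=4\Vol(\Sn)$. If $\rho_k\ge\rho_*$, then $\rho_*^{-1}\Sigma_k$ satisfies the assumption of Proposition \ref{Collapse} and has volume $\frac14\omega_n$, so $\Co$ is the whole hypersurface. This gives $\int\abs{\Riem}^p\le C\int\abs{\tRic}^p$, which contradicts \eqref{Lower} for large $k$.

Hence $\rho_k$ is bounded. We replace $\Sigma_k$ by $\rho_k^{-1}\Sigma_k$. Then Proposition \ref{Collapse} applies, and still $\norm{\tRic}_{L^p}\to0$.

\emph{Step 2: a non-collapsed ball carrying curvature.} By Proposition \ref{Collapse}, for large $k$
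\[
\int_{B_{10}(z_k)\setminus\Co}\abs{\Riem}^p\ge\tfrac12\eps_0.
\]
Take a maximal $1$-separated subset of $B_{10}(z_k)\setminus\Co$. For each of its points $x$, moving from $x$ towards $z_k$ we find a ball of radius $\frac14$ inside $B_{1/2}(x)\cap B_{10}(z_k)$. These balls are disjoint and have volume bounded below, by Lemma \ref{Regular}(a). Since $V(z_k,10)\le C$, their number is bounded.

So there are $x_k\notin\Co$ with $\int_{B_1(x_k)}\abs{\Riem}^p\ge C^{-1}$. By Lemmas \ref{Regular}(b) and \ref{Alg}(a), along a subsequence there are $\lambda_k\to\lambda\ne0$ with $\norm{\Ric-\lambda_kg}_{L^p(B_2(x_k))}\to0$.

\emph{Step 3: propagation.} Call a sequence $y_k\in\Sigma_k$ \emph{good} if $V(y_k,1)\ge\frac12\omega_n$ for large $k$ and $\norm{\Ric-\lambda_kg}_{L^p(B_2(y_k))}\to0$. The sequence $x_k$ is good.

Let $y_k$ be good and $y_k'\in B_{1/2}(y_k)$. Since $\lambda\neq0$, the norm $\norm{\Riem}_{L^p(B_1(y_k))}$ stays away from $0$. Lemma \ref{Improve} therefore gives $V(y_k',1)\ge\frac12\omega_n$ for large $k$. Lemma \ref{Regular}(b) at $y_k'$ produces constants $\lambda_k'$, and comparison on $B_1(y_k)$ shows that $\lambda_k'-\lambda_k\to0$. So $y_k'$ is good. By induction, every sequence at bounded distance from $x_k$ is good.

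Thus, for each $r$ and large $k$, Lemma \ref{Regular} applies with radius $1$ at every point of $B_r(x_k)$. By induction on $r$, its volume bounds show that $B_r(x_k)$ is covered by a number of unit balls independent of $k$. So Theorem \ref{Cpt} applies with $L=\infty$ and gives a complete limit $N$.

By Lemma \ref{Strong} there is a local isometry from $N$ to a round sphere. It is a covering map, hence an isometry. In particular $N$ is compact, and since $\Sigma_k$ is connected, $\varphi_k\colon N\to\Sigma_k$ is a diffeomorphism for large $k$. The volumes converge, so $\rho_k^{-1}$ tends to the radius of $N$. Undoing the scaling finishes the proof.\qed

\subsection{Proof of Proposition \ref{Metric}}
We start with the linear problem. Let $\mathcal P$ be the linearization at $\sigma$ of $g\mapsto\Ric_g-(n-1)g$, and let $\beta h=\divv h-\frac12d\tr h$. By \cite[Theorem 1.174]{Besse}, if $\beta h=0$ then
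\[
2\mathcal Ph=\nabla^*\nabla h+2h-2(\tr h)\sigma.
\]
The operator on the right acts as $\nabla^*\nabla+2$ on the traceless part, and as $-\Delta-2(n-1)$ on the trace. It is invertible, because $n<2(n-1)<2(n+1)$ and $n$, $2(n+1)$ are consecutive eigenvalues of $-\Delta$.

For any vector field $V$ we have $\mathcal P\Lie_V\sigma=0$ and $\beta\Lie_V\sigma=-\nabla^*\nabla V+(n-1)V$. By the invertibility just shown, the kernel of this last self-adjoint elliptic operator consists of the Killing fields. Every $\beta h$ is orthogonal to them. So for each smooth $h$ we can solve $\beta\Lie_V\sigma=\beta h$, with $V$ smooth and
\begin{equation}\label{Linear}
\norm{V}_{W^{3,p}}\le C\norm{h}_{W^{2,p}},\qquad\norm{h-\Lie_V\sigma}_{W^{2,p}}\le C\norm{\mathcal Ph}_{L^p}.
\end{equation}

Now let $\eps=\norm{\tRic}_{L^p}$ and $\lambda=\overline R/n=n-1+O(\eta)$. As in Lemma \ref{Regular}, \eqref{Bianchi} and \eqref{Necas} give $\norm{\Ric-\lambda g}_{L^p}\le C\eps$. Set
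\[
\tilde g=\frac{\lambda}{n-1}\,g,\qquad d=\inf_\psi\norm{\psi^*\tilde g-\sigma}_{W^{2,p}}\le C\eta,
\]
where $\psi$ ranges over smooth diffeomorphisms. We claim that $d\le C\eps$.

If $d>0$, choose $\psi$ so that $h=\psi^*\tilde g-\sigma$ has norm at most $2d$. We have $\norm{\Ric_{\tilde g}-(n-1)\tilde g}_{L^p}\le C\eps$ and $W^{2,p}\subset L^\infty\cap W^{1,2p}$. Hence $\norm{\mathcal Ph}_{L^p}\le C(\eps+d^2)$.

Take $V$ as in \eqref{Linear} and put $\Phi(x)=(x+V(x))/\abs{x+V(x)}$. Since $W^{3,p}\subset C^1$, this is a smooth diffeomorphism of $\Sn$ when $\eta$ is small. Since $W^{2,p}$ is an algebra, $\norm{\Phi^*\sigma-\sigma-\Lie_V\sigma}_{W^{2,p}}\le Cd^2$. Therefore
\[
\norm{\psi^*\tilde g-\Phi^*\sigma}_{W^{2,p}}\le C(\eps+d^2).
\]
As $\Phi$ is $W^{3,p}$-close to the identity, pull-back by $\Phi^{-1}$ is uniformly bounded on $W^{2,p}$ tensors. So $d\le C(\eps+d^2)$, and the claim follows for small $\eta$.

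Since $\eps>0$, some $\psi$ satisfies $\norm{\psi^*\tilde g-\sigma}_{W^{2,p}}\le C\eps$. Comparing volumes gives $\abs{\lambda-(n-1)}\le C\eps$, so the same estimate holds for $g$.\qed

\subsection{Proof of Proposition \ref{Immersion}}
Choose $Q$ and $c$ minimizing $\norm{Y\circ Q-\id-c}_{L^2}$. Rename $Y\circ Q-c$ as $Y$, and put $v=Y-\id$. By minimality, $v$ is $L^2$-orthogonal to the infinitesimal rigid motions $x\mapsto b+\Omega x$, with $\Omega$ skew. By Lemma \ref{Strong} with $N=\Sn$, as $\tau\to0$ we have $v\to0$ in every $W^{1,q}$, $q<\infty$, and hence uniformly.

Let $\nu$ be the normal given by the orientation of $\Sn$. It is a Lipschitz function of $dY$, so $\abs{\nu-\id}\le C\abs{\nabla v}$. Set $\theta=\abs{\Ric-(n-1)g}$, so that $\norm{\theta}_{L^p}\le C\tau$, and define
\[
U=\{\theta>c_1\},\qquad D=\{\theta\le c_1,\ \abs{A+g}\le\tfrac12\}.
\]
By Lemma \ref{Alg}(b), $A$ is definite outside $U$, and $\abs{A-g}\le C\theta$ outside $U\cup D$.

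\emph{Step 1: the set where the sign is wrong.} We claim that
\begin{equation}\label{Sign}
\Vol(D)\le C\bigl(\tau^p+\norm{\nabla v}_{L^p}^p\bigr).
\end{equation}
Each $x\in D$ is a local minimum of the height function $Y_a=\langle Y,a\rangle$, where $a=\nu(x)$. If it is a global minimum, then $\langle x,a\rangle\le-1+2\norm{v}_\infty<0$. So $\abs{\nu(x)-x}\ge1$, and $\abs{\nabla v(x)}\ge C^{-1}$. Such points have volume at most $C\norm{\nabla v}_{L^p}^p$.

Let $D'$ be the rest of $D$. For almost every $a$ the function $Y_a$ is Morse. By the Morse inequalities \cite{Milnor}, its number of local minima is at most one more than its number of critical points of index $1$. At the latter $A$ is indefinite, so they lie in $U$. Hence
\[
\#\{x\in D':\nu(x)=a\}\le\#\{x\in U:\nu(x)=\pm a\}.
\]
Integrate in $a$, and use the area formula, Lemma \ref{Alg}(a) and $p>n/2$:
\[
2^{-n}\Vol(D')\le\int_{D'}\abs{K}\le2\int_U\abs{K}\le C\int_U\theta^{n/2}\le C\tau^p.
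\]
This proves \eqref{Sign}.

\emph{Step 2: an equation for $v$.} We have $\abs{G-\binom{n-1}2g}\le C\theta$. By Lemma \ref{Alg},
\[
\abs[\big]{S_3-\tbinom n3}\le C(\theta+\theta^{3/2}+\mathbf 1_D).
\]
Also $3\binom n3=n\binom{n-1}2$, $\Delta_\sigma\id=-n\id$ and $\abs{g-\sigma}\le C\tau$. So \eqref{Reilly} can be written as $\Delta_\sigma v=\divv_\sigma F+h$, with
\[
\abs{F}\le C(\theta+\tau),\qquad\abs{h}\le C(\tau+\theta+\theta^{3/2}+\mathbf 1_D+\abs{\nabla v}).
\]
With $m=2p/3>1$, \eqref{Sign} gives
\begin{equation}\label{Fh}
\norm{F}_{L^p}\le C\tau,\qquad\norm{h}_{L^m}\le C\bigl(\tau+\norm{\nabla v}_{L^p}\bigr).
\end{equation}
Since $p>n/2$, the embedding $L^m\subset W^{-1,p}$ is compact.

\emph{Step 3: the linear estimate.} We claim that $\norm{v}_{W^{1,p}}\le C\tau$ for small $\tau$. Otherwise there is a sequence with $\tau_k\to0$ and $\tau_k=o(\norm{v_k}_{W^{1,p}})$. Put $w_k=v_k/\norm{v_k}_{W^{1,p}}$. By \eqref{Fh}, the sequence $\Delta_\sigma w_k$ is precompact in $W^{-1,p}$. The $w_k$ have mean zero, so a subsequence converges in $W^{1,p}$ to some $w\neq0$, which is orthogonal to the infinitesimal rigid motions.

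In local coordinates on $\Sn$,
\[
g_{ij}-\sigma_{ij}=\langle\partial_ix,\partial_jv\rangle+\langle\partial_jx,\partial_iv\rangle+\langle\partial_iv,\partial_jv\rangle.
\]
Along our sequence the last term is bounded in $L^1$ by $C\norm{\nabla v_k}_{L^p}\norm{\nabla v_k}_{L^{p'}}$, which is $o(\norm{v_k}_{W^{1,p}})$. Write $w=V+fx$ with $V$ tangent. Dividing by $\norm{v_k}_{W^{1,p}}$ and passing to the limit gives $\Lie_V\sigma+2f\sigma=0$.

Thus $V$ is a weak conformal Killing field, and it is smooth by ellipticity. So $V=\Omega x+b-\langle b,x\rangle x$ for some $b$ and some skew $\Omega$. Then $f=\langle b,x\rangle$ and $w=b+\Omega x$, a contradiction.

Finally, \eqref{Sign} now gives $\Vol(D)\le C\tau^p$, and $\min\{\abs{A-g},1\}\le C\theta+\mathbf 1_D$.\qed

\subsection{Proof of Proposition \ref{Radial}}
(a) In a Cartesian graph chart the shape operator is a Jacobian matrix: $A^i_j=\partial_j\nu^i$, where the $\nu^i$ are the horizontal components of the normal. Hence $\partial_kA^i_j=\partial_jA^i_k$, and
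\[
\partial_i(HA^i_j)=A^i_j\partial_iH+H\partial_jH,\qquad\partial_i(A^i_kA^k_j)=A^k_j\partial_kH+\tfrac12\partial_j\tr A^2.
\]
Since $2S_2=H^2-\tr A^2$, we get $\partial_iG^i_j=0$. So \eqref{Bianchi} holds with flat derivatives:
\[
\tfrac{n-2}{2n}\,\partial_jR=\partial_i\tRic{}^i_j.
\]
For small $\eta$, $\Sigma$ is covered by a bounded number of graphs of slope at most $1$, over balls of a fixed radius, with overlaps of definite size. Apply \eqref{Necas} in each of them, and compare the constants as in Lemma \ref{Regular}.

(b) Let $\Pi$ be the $L^2$ projection onto the span of the constants and the linear functions. The normalizations $\fint e^{nf}W=1$ and $\int e^{(n+1)f}Wx=0$ give $\abs{\Pi f}\le C\eta\norm{f}_{W^{1,1}}$. The kernel of $f\mapsto\nabla^2f+f\sigma$ consists of the linear functions, so by Rellich's theorem
\[
\norm{f}_{W^{2,q}}\le C\bigl(\norm{\nabla^2f+f\sigma}_{L^q}+\abs{\Pi f}\bigr).
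\]
The traceless Hessian satisfies $\divv\mathring\nabla^2f=\frac{n-1}n\nabla(\Delta f+nf)$. For $q>1$, \eqref{Necas} therefore gives
\[
\norm{\nabla^2f+f\sigma}_{L^q}\le C\bigl(\norm{\mathring\nabla^2f}_{L^q}+\abs{\Pi f}\bigr).
\]
By \eqref{RadialEq}, both $A-g+\nabla^2f+f\sigma$ and $\mathring A+\mathring\nabla^2f$ have $L^q$ norm at most $C\eta\norm{f}_{W^{2,q}}$. Absorbing these errors, and using $\norm{\psi-\id}_{W^{2,q}}\le C\norm{f}_{W^{2,q}}$, we obtain (b).\qed

\section{Proof of the sharpness theorem}

We prove Theorem \ref{SharpThm}. All the examples have volume tending to $\Vol(\Sn)$. We normalize them by a final dilation, which does not affect the estimates.

\subsubsection*{Bubbling}
Join two spheres of radius $2^{-1/n}$, at distance $L$ from each other, by a neck of size $L$. The neck has $\abs{A}\le C/L$ and volume at most $CL^n$. So $\int\abs{\tRic}^p\le CL^{n-2p}$, which tends to $0$ with $L$ when $p<n/2$. Away from the neck $A=\pm2^{1/n}g$. This proves (i).

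\subsubsection*{Flattened spheres}
Let $\gamma$ be a smooth nondecreasing function with $\gamma=0$ on $[0,1]$ and $\gamma(t)=t$ for $t\ge3$. For small $L$ put $w(r)=L\gamma(r/L)$. Replace the cap $\{\abs{y}\le3L\}$ of the lower hemisphere by the graph of the radial function $u$ with $u'=w/\sqrt{1-w^2}$ that matches the sphere at $\abs{y}=3L$.

The result is a smooth convex hypersurface containing a flat disc of radius $L$. On the cap, with $t=\abs{y}/L$, the principal curvatures are $\gamma'(t)$ and, with multiplicity $n-1$, $\gamma(t)/t$. Hence $\abs{\Riem}\le C(1+\gamma\gamma')$ on the cap, while $\tRic=0$ elsewhere.

Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $\mu\in(0,1)$ put $\ell=\mu^{2p/(p-1)}$ and
\[
\gamma(t)=\bigl(1-\chi(t-2)\bigr)\,\mu\,\chi\Bigl(\frac{t-1}{\ell}\Bigr)+\chi(t-2)\,t.
\]
Then
\[
\int_1^3(\gamma\gamma')^p\le C(1+\mu^{2p}\ell^{1-p})\le C,\qquad\int_1^3(\gamma')^p\ge\mu^p\ell^{1-p}=\mu^{-p}.
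\]
So $\eps\le CL^{n/p}$ and $\norm{A}_{L^p}\ge C^{-1}L^{n/p}/\mu$. Taking $\mu=L^{2n/p}$ and $L\to0$ proves (ii).

\subsubsection*{Wrinkles}
Now take $\gamma(t)=\chi(t-2)\,t$, for which $A$ is bounded uniformly in $L$. Fix a cutoff $\zeta$ supported in the open unit ball of $\R^n$, equal to $1$ on the ball of radius $\frac12$. For large $T$, replace the flat disc by the graph over it of
\[
u(y)=\frac{L^2}T\,\zeta\Bigl(\frac yL\Bigr)\sin\Bigl(\frac{Ty_1}L\Bigr).
\]
Then $\abs{Du}\le CL$, and for $j,k\ge2$
\[
u_{11}=-T\zeta(y/L)\sin(Ty_1/L)+O(1),\qquad u_{1j}=O(1),\qquad u_{jk}=O(1/T).
\]
All $2\times2$ minors of $D^2u$ are bounded, so $\Riem$ is bounded and $\eps\le CL^{n/p}$, uniformly in $T$. On the other hand $\abs{A}\le CT$ on the disc, and $\abs{A}\ge C^{-1}T$ on a set of volume at least $C^{-1}L^n$. The choice $T=L^{-2n}$ proves (iii).

For (iv), suppose first that $\alpha<1$, so that $s<\infty$. Take $T=L^{-n/s}$; then $\norm{A}_{L^s}$ is bounded. A regular parametrization satisfies $\abs{A}\le C(1+\abs{\nabla^2(\psi-\id)})$. Hence, for small $L$,
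\[
\norm{\psi-\id-c}_{W^{2,q}}\ge C^{-1}TL^{n/q}=C^{-1}L^{n/q-n/s}\ge C^{-1}\eps^{p/q-p/s}.
\]
If $\alpha=1$, take the radial graphs with $f=t\,x_1x_2$ and let $t\to0$. Here $\eps\le Ct$. Since $x_1x_2$ is orthogonal to the constants and the linear functions, $\int_\Sigma\abs[\big]{\abs{X-c}-1}\ge C^{-1}t$ for every $c$. So $\norm{\psi-\id-c}_{L^1}\ge C^{-1}t$ for every regular $\psi$.\qed

\section{Proof of the computational lemma}

We prove Lemma \ref{Alg}. Order the principal curvatures so that $\abs{\kappa_1}\ge\dots\ge\abs{\kappa_n}$. The eigenvalues of $\Ric$ are $\lambda_j=\kappa_j(H-\kappa_j)$.

\subsubsection*{Proof of (a)}
Clearly $\abs{\Riem}\le C\abs{\kappa_1\kappa_2}$. For $k\ge2$ we have $\abs{S_k}\le C\abs{\kappa_1}\abs{\kappa_2}^{k-1}\le C\abs{\kappa_1\kappa_2}^{k/2}$. So it suffices to prove $\abs{\kappa_1\kappa_2}\le C\abs{\Ric}$.

If this fails, by homogeneity there is a sequence with $\abs{\kappa_1\kappa_2}=1$ and $\Ric\to0$. If $\abs{\kappa_1}\to\infty$, then $\kappa_j\to0$ for $j\ge2$, and $\lambda_2=\kappa_1\kappa_2+o(1)$, which is impossible. Otherwise we pass to a limit with $\Ric=0$ and with $l\ge2$ nonzero curvatures. Each of them equals $H$, so $H=lH$ and $H=0$, again a contradiction.

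\subsubsection*{Proof of (b)}
We first show that any sequence with $\Ric\to\lambda I$, $\lambda\neq0$, is bounded. By (a) the products $\kappa_1\kappa_j$, $j\ge2$, are bounded. If $\abs{\kappa_1}\to\infty$, then $\lambda_j=\kappa_1\kappa_j+o(1)$ for $j\ge2$, while $\lambda_1=\sum_{j\ge2}\kappa_1\kappa_j$. In the limit $\lambda=(n-1)\lambda$, which is false for $n\ge3$. In particular $Z_\lambda$ is compact.

Next, $Z_{n-1}=\{\pm I\}$. Indeed, two distinct eigenvalues $a,b$ would be the roots of $t^2-Ht+n-1$. Then all eigenvalues would have the same sign, and $H=a+b$, which is impossible for $n\ge3$.

Hence $A$ is close to $\pm I$ when $\theta$ is small. The differential of $A\mapsto(\tr A)A-A^2$ at $\pm I$ is $B\mapsto\pm\bigl((n-2)B+(\tr B)I\bigr)$, which is invertible. The inverse function theorem gives (b).

\subsubsection*{Proof of (c)}
Here $\kappa_1\ge\dots\ge\kappa_n\ge0$. Since $n\ge3$,
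\[
\sqrt2\,\abs{\tRic}\ge\lambda_1-\lambda_n=(\kappa_1-\kappa_n)(\kappa_2+\dots+\kappa_{n-1})\ge\kappa_2(\kappa_1-\kappa_n).
\]
Therefore
\[
\frac R{n(n-1)}\le\kappa_1\kappa_2\le\kappa_n^2+2\kappa_2(\kappa_1-\kappa_n)\le K^{2/n}+3\abs{\tRic}.
\]

\subsubsection*{Proof of (d)}
This is the algebra behind the Beez--Killing theorem. The map $\Lambda^2\colon GL(\R^n)\to GL(\Lambda^2\R^n)$ is a homomorphism of Lie groups. An element of its kernel preserves every $2$-plane, hence every line because $n\ge3$. So the kernel is $\{\pm I\}$, and $\Lambda^2$ is an immersion.

Given $A_*\in Z_\lambda$, it follows that there is a smooth map $\Psi$, defined near $\Lambda^2A_*$, with $\Psi(\Lambda^2A)=A$ for $A$ near $A_*$. By compactness, any $A\in Z_\lambda$ with $\Lambda^2A$ close to $\Lambda^2A_*$ is close to $\pm A_*$. Shrinking the domain of $\Psi$ gives (d).\qed

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

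\bibitem{Besse} A.~L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{CL} S.-S. Chern and R.~K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957), 306--318.

\bibitem{DWZ} X. Dai, G. Wei and Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018), 1--33; arXiv:1601.08191.

\bibitem{DLT} C. De Lellis and P.~M. Topping, \emph{Almost-Schur lemma}, Calc. Var. Partial Differential Equations 43 (2012), 347--354.

\bibitem{DG} A. De Rosa and S. Gioffr\`e, \emph{Absence of bubbling phenomena for non-convex anisotropic nearly umbilical and quasi-Einstein hypersurfaces}, J. Reine Angew. Math. 780 (2021), 1--40; arXiv:1803.09118.

\bibitem{DS} C. Dong and A. Song, \emph{On $3$-manifolds with small mass and $L^2$-curvature}, arXiv:2606.07864.

\bibitem{Fialkow} A. Fialkow, \emph{Hypersurfaces of a space of constant curvature}, Ann. of Math. (2) 39 (1938), 762--785.

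\bibitem{GioUmb} S. Gioffr\`e, \emph{A $W^{2,p}$-estimate for nearly umbilical hypersurfaces}, arXiv:1612.08570.

\bibitem{Gio} S. Gioffr\`e, \emph{Quantitative $W^{2,p}$-stability for almost Einstein hypersurfaces}, arXiv:1703.01846.

\bibitem{HH} E. Hebey and M. Herzlich, \emph{Harmonic coordinates, harmonic radius and convergence of Riemannian manifolds}, Rend. Mat. Appl. (7) 17 (1997), 569--605.

\bibitem{Milnor} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem{Necas} J. Ne\v{c}as, \emph{Sur les normes \'equivalentes dans $W^{(k)}_p(\Omega)$ et sur la coercivit\'e des formes formellement positives}, in \'Equations aux d\'eriv\'ees partielles, Presses de l'Universit\'e de Montr\'eal, 1966, 102--128.

\bibitem{Perez} D. Perez, \emph{On nearly umbilical hypersurfaces}, PhD thesis, Universit\"at Z\"urich, 2011.

\bibitem{Petersen} P. Petersen, \emph{Convergence theorems in Riemannian geometry}, in Comparison geometry, MSRI Publ. 30, Cambridge University Press, 1997, 167--202.

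\bibitem{PW} P. Petersen and G. Wei, \emph{Relative volume comparison with integral curvature bounds}, Geom. Funct. Anal. 7 (1997), 1031--1045.

\bibitem{Reilly} R.~C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem{Roth} J. Roth, \emph{Pinching of the first eigenvalue of the Laplacian and almost-Einstein hypersurfaces of the Euclidean space}, Ann. Global Anal. Geom. 33 (2008), 293--306.

\bibitem{RS} J. Roth and J. Scheuer, \emph{Pinching of the first eigenvalue for second order operators on hypersurfaces of the Euclidean space}, arXiv:1510.03722.

\bibitem{Ryan} P.~J. Ryan, \emph{Homogeneity and some curvature conditions for hypersurfaces}, T\^ohoku Math. J. (2) 21 (1969), 363--388.

\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

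\bibitem{SX} K. Shiohama and H. Xu, \emph{Lower bound for $L^{n/2}$ curvature norm and its application}, J. Geom. Anal. 7 (1997), 377--386.

\bibitem{Thomas} T.~Y. Thomas, \emph{On closed spaces of constant mean curvature}, Amer. J. Math. 58 (1936), 702--704.

\bibitem{Vlachos} Th. Vlachos, \emph{Almost-Einstein hypersurfaces in the Euclidean space}, Illinois J. Math. 53 (2009), 1221--1235.

\bibitem{Yang} D. Yang, \emph{Convergence of Riemannian manifolds with integral bounds on curvature I, II}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 77--105 and 179--199.

\end{thebibliography}

\end{document}
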